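\documentclass[10pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gz}{\zeta}
\newcommand{\Gvf}{\varphi}
\newcommand{\GG}{\Gamma}
\newcommand{\GO}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Invisibility, cloaking and superlensing by a homogeneous plasmonic shell in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
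\maketitle

\begin{abstract}
In two dimensions a concentric shell of permittivity $-1+i\Gd$ cloaks nearby sources, and becomes invisible itself, as the loss $\Gd$ tends to zero. Concentric spheres do neither. We prove that in three dimensions the shape of such a homogeneous isotropic shell can nevertheless produce every lossless response. Prescribe, outside a spherical shell, any real Green function which respects reciprocity and conservation of charge. Then the outer sphere can be altered in an arbitrarily small neighborhood of one point so that the Green function of the structure converges to the prescribed one as $\Gd\to0$. The new surface is convex and $C^2$, and it is smooth and strictly convex except at one point. In particular, this one material yields perfectly invisible convex bodies, perfect cloaks for sources and objects placed in the core or at a distance, and perfect magnifying lenses. The proof uses small bumps to tune eigenvalues of the Neumann-Poincar\'e operator near $0$, one at a time.
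\end{abstract}

\section{Introduction}

Let $\GO\subset\R^3$ be a bounded domain and let $D$ be a ball with $\ol D\subset\GO$; we allow $D=\emptyset$. The shell $P=\GO\setminus\ol D$ is filled with a homogeneous isotropic plasmonic material, so that the permittivity is
\begin{equation}\label{eps}
\Ge_\Gd=\begin{cases}-1+i\Gd&\text{in }P,\\ 1&\text{in }\R^3\setminus P,\end{cases}
\end{equation}
where $\Gd>0$ is the loss. A source $f$ with compact support outside $\ol P$ generates the potential $V_\Gd$ given by
\begin{equation}\label{pde}
-\nabla\cdot\Ge_\Gd\nabla V_\Gd=f\ \text{ in }\R^3,\qquad V_\Gd(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
Let $G_\Gd(x,x')$ be the Green function of \eqref{pde}, and let $F(x,x')=F(x-x')=1/(4\pi|x-x'|)$ be that of free space. Every measurement made outside the shell is determined by the kernel $G_\Gd-F$, which we call the \emph{response} of the shell. We ask which responses can be reached in the limit $\Gd\to0$ by choosing the shape.

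The question comes from the planar case. Nicorovici, McPhedran and Milton \cite{NMM} found that for concentric disks the response tends to zero far from the structure, while the field oscillates violently near the interfaces. If the source is close to the shell, the dissipated power $E_\Gd=\Gd\int_P|\nabla V_\Gd|^2$ blows up and $V_\Gd/\sqrt{E_\Gd}$ tends to zero far away. This is cloaking by anomalous localized resonance (CALR) \cite{MN}. It is caused by eigenvalues of the Neumann-Poincar\'e (NP) operator which approach $0$ very fast \cite{ACKLM1}. The search for other shapes led to non-radial cores \cite{KLSW} and to the confocal ellipses of Chung, Kang, Kim and Lee \cite{CKKL}, whose paper is our starting point. See \cite{MM} for a review.

In three dimensions the simplest shapes fail. CALR occurs neither for concentric spheres \cite{ACKLM2} nor for smooth strictly convex bodies \cite{AKMN}; see also \cite{KLO,Ng16}. To our knowledge, the bounded three-dimensional cloaks and superlenses in the literature all use inhomogeneous or anisotropic materials, designed by a change of variables \cite{PR,LCZC,ACKLM3,Ng15,Ng17}. Homogeneous isotropic coatings have been used to cancel finitely many multipoles \cite{Kerker,AE,AKLL,DLT}. With positive coefficients they cannot cancel all of them, by uniqueness in Calder\'on's problem \cite{KV}.

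The purpose of this paper is to determine all real limiting responses of the structure \eqref{eps}. Such a limit is necessarily symmetric and harmonic in each variable, and it decays like $|x|^{-2}$. We prove that \emph{there is no other restriction}: every such kernel is the limit of $G_\Gd-F$ for a shell with a convex $C^2$ outer boundary, which differs from a given spherical shell only near one point (Theorem \ref{main}). The shell is fixed, and the limit is the full limit $\Gd\to0$. Special choices of the kernel give (Corollary \ref{cor})
\begin{itemize}
\item a convex body of permittivity $-1$ which is invisible to all sources;
\item a shell which hides all sources of zero net charge and all dielectric objects in a given ball, inside the core or at any distance outside, and which is itself invisible from afar;
\item a shell which magnifies every dielectric object in its core by a prescribed factor.
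\end{itemize}
In contrast to CALR, the source is not renormalized and the dissipated power tends to zero. The outer boundary is smooth and strictly convex except at a single point, and such a point is unavoidable (Proposition \ref{nogo}). The theorem is an existence result for the quasistatic problem. It gives no rate of convergence, and we do not know whether the boundary can be made $C^\infty$.

The proof has three steps. We first show that a convex bump of width $\ell$ and height $\ell^2$ on a spherical cap can carry a resonance at permittivity exactly $-1$. Slightly detuned, the bump acts as a point dipole of any prescribed real polarizability, and its effect is controlled uniformly in $\Gd$. Next we couple such dipoles in pairs and obtain every multipole, which by unique continuation lets us add any rank-one term to the response. Finally we correct the response infinitely many times, on smaller and flatter caps.

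Several of these ideas have earlier sources. That a shrinking resonator near a zero-energy resonance becomes a point interaction is classical \cite{AGHH}. Small tuned perturbations give invisibility for finitely many waves in \cite{BCN}, approximation by multipoles underlies active exterior cloaking \cite{GMO}, and the realization of arbitrary lossless responses by networks is studied in \cite{MS}. The operator of Section \ref{sec3} is the first variation of the plasmonic eigenvalue problem \cite{Grieser}, and we make its kernel simple by the splitting argument of \cite{Uhl}. Negative NP eigenvalues on convex bodies go back to \cite{Ahner}.

The paper is arranged as follows. Section \ref{sec2} relates the lossless problem to the NP operator. Section \ref{sec3} finds a resonant bump for the linearized operator. Sections \ref{sec4} and \ref{sec5} construct dipole and multipole resonators. The main theorem is stated and proved in Section \ref{sec6}.

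\section{Neumann-Poincar\'e operator and the lossless limit}\label{sec2}

All pairings $\la\cdot,\cdot\ra$ are bilinear, and $\B_r(y)$ is an open ball. Let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|_{L^2}$, let $\dot H^{-1}$ be its dual, and put $a_\Gd(u,v)=\int\Ge_\Gd\nabla u\cdot\nabla v$ for $0\le\Gd\le1$. Comparing real and imaginary parts gives
\begin{equation}\label{coer}
|a_\Gd(w,\ol w)|\ge\tfrac\Gd3\|\nabla w\|_{L^2}^2 ,
\end{equation}
so \eqref{pde} is uniquely solvable for $\Gd>0$. The letter $O$ always denotes a bounded open set with $\ol O\cap\ol P=\emptyset$. For a symmetric kernel $T$ we set
$$
\|T\|_O=\sup\{|\la Tf,f\ra|:\ f\text{ real},\ \|f\|_{L^2(O)}\le1\}.
$$
This is equivalent to the operator norm on $L^2(O)$. If $T$ is harmonic in each variable, it controls $T$ uniformly on compact subsets of $O\times O$. We write $G^P_\Gd$ when the shell has to be named.

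\begin{lemma}\label{loss}
{\rm(i)} Let $f\in\dot H^{-1}$ and $w\in\dot H^1$ be real, and let $\rho=a_0(w,\cdot)-f$. For $0<\Gd\le1$,
$$
|\la f,V_\Gd\ra-\la f,w\ra+\la\rho,w\ra|\le7\Gd\|\nabla w\|^2_{L^2(P)}+6\Gd^{-1}\|\rho\|^2_{\dot H^{-1}} .
$$
{\rm(ii)} If $|P_n\triangle P|\to0$ and $\Gd_0>0$, then $\|G^{P_n}_\Gd-G^P_\Gd\|_O\to0$ uniformly for $\Gd\in[\Gd_0,1]$.
\end{lemma}

\begin{proof}
(i) Put $\rho_\Gd=a_\Gd(w,\cdot)-f=\rho+i\Gd\int_P\nabla w\cdot\nabla(\cdot)$ and $z=w-V_\Gd$. Then $a_\Gd(z,\cdot)=\rho_\Gd$, and so $\la f,V_\Gd\ra=\la f,w\ra-\la\rho_\Gd,w\ra+\la\rho_\Gd,z\ra$. By \eqref{coer} the last term is at most $3\Gd^{-1}\|\rho_\Gd\|^2_{\dot H^{-1}}$.

(ii) We have $|\la f,V^n_\Gd-V_\Gd\ra|\le3\|\nabla V_\Gd\|_{L^2(P_n\triangle P)}\|\nabla V^n_\Gd\|_{L^2}$. The second factor is bounded by \eqref{coer}. The first tends to zero uniformly, because $L^2(O)$ embeds compactly in $\dot H^{-1}$ and hence the fields $\nabla V_\Gd$ form a precompact subset of $L^2$.
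\end{proof}

Suppose now that $\GG=\p P$ is smooth, and let $\nu$ point out of $P$. The subscript $-$ refers to $P$ and the subscript $+$ to $\R^3\setminus\ol P$. Let $\Pi\Gvf\in\dot H^1$ be the harmonic extension of $\Gvf$ to both sides of $\GG$, and let $\Lambda_\pm\Gvf=\mp\p_\nu(\Pi\Gvf)_\pm$. The single layer operator and the NP operator are
$$
S\Gvf(x)=\int_\GG\frac{\Gvf(x')\,d\sigma(x')}{4\pi|x-x'|},\qquad
K\Gvf(x)=\int_\GG\frac{(x'-x)\cdot\nu(x')}{4\pi|x-x'|^3}\Gvf(x')\,d\sigma(x').
$$
The jump relations and Plemelj's identity $SK^*=KS$ (see \cite{KPS}) give
\begin{equation}\label{defL}
\Lambda_++\Lambda_-=S^{-1},\qquad L:=\Lambda_+-\Lambda_-=2S^{-1}K,\qquad a_0(\Pi\Gvf,v)=\la L\Gvf,v\ra .
\end{equation}
We use the following standard facts \cite{Taylor,MR}. Both $S$ and $K$ are classical pseudodifferential operators of order $-1$. The operator $S:H^s\to H^{s+1}$ is an isomorphism with principal symbol $1/(2|\xi|)$. The operator $L$ is symmetric of order $0$, and its principal symbol is the normal curvature of $\GG$ in the direction orthogonal to $\xi$. If two shells coincide near a boundary point, their operators $\Lambda_\pm$ differ there by smoothing operators.

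If $\p\GO$ has positive Gauss curvature, then $L$ is elliptic. We call $P$ \emph{regular} if in addition $L$ is injective. Then $L^{-1}$ is a pseudodifferential operator of order $0$, and the lossless problem $a_0(u,\cdot)=f$ has the Green function
\begin{equation}\label{G0}
G_0=G^{\rm Dir}+\Pi L^{-1}\Pi^*,
\end{equation}
where $G^{\rm Dir}$ is the Dirichlet Green function of $\R^3\setminus\ol P$. It is smooth off the diagonal, up to $\GG$ from either side. Lemma \ref{loss}(i) with $w=G_0f$ shows that
\begin{equation}\label{lap}
\|G_\Gd-G_0\|_O\le C_P\Gd .
\end{equation}
Here and below $C_P$ may depend on $P$ and $O$. On the unit ball $\Lambda_+=n+1$ and $\Lambda_-=n$ on spherical harmonics of degree $n$, so $L=I$ and the ball is regular. A concentric shell with radii $r_i<r_e$ is also regular: a null solution of degree $n$ would require $(r_e/r_i)^{2n+1}+4n(n+1)=0$.

We say that $P$ is \emph{round} at $y\in\p\GO$, with radius $R$, if $\p\GO$ coincides near $y$ with a sphere of radius $R$. The problem is invariant under dilations, so in local arguments we take $R=1$. A \emph{local solution} near $y$ is a pair of harmonic functions $u_\pm$, smooth up to $\GG$, with $u_+=u_-$ and $\p_\nu u_+=-\p_\nu u_-$ on $\GG$.

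\begin{lemma}\label{cap}
Let $P$ be regular, and round at $y$ with radius $1$.
\begin{itemize}
\item[\rm(i)] If $\chi$ is a cutoff supported near $y$, then $(L^{\pm1}-I)\chi$ and $\chi(L^{\pm1}-I)$ are smoothing.
\item[\rm(ii)] For small $r$ there are $r'$ and $C$ such that, for each local solution in $\B_r(y)$, both $u_+$ and $u_-$ extend harmonically to $\B_{r'}(y)$ and are bounded there by $C\sup|u|$.
\item[\rm(iii)] For $x\ne x'$ on $\GG$ near $y$, the functions
$$
G_0(x,x'),\qquad\p_\nu\p_{\nu'}G_0(x,x'),\qquad\p_\nu G_0(x,x')-\frac1{2\pi|x-x'|^3},
$$
taken from the $+$ side, extend smoothly across the diagonal.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $L=I$ on the unit sphere and $L^{-1}-I=-L^{-1}(L-I)$.

For (ii), center the sphere at $0$ and let $W=u_--|x|^{-1}u_+(x/|x|^2)$. This function is harmonic on the inner side, and on the sphere $W=0$ and $\p_\nu W=u$. By odd Kelvin reflection $W$ extends across the sphere. The functions $u_\pm-x\cdot\nabla W$ are harmonic and vanish on the sphere, so they extend in the same way.

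By \eqref{G0}, the functions $G_0$, $\p_\nu\p_{\nu'}G_0$ and $\p_\nu G_0$ are the off-diagonal kernels of $L^{-1}$, $\Lambda_+L^{-1}\Lambda_+-\Lambda_+$ and $-\Lambda_+L^{-1}$. Up to smooth kernels we may compute on the unit sphere, where these operators are $I$, $-\Delta_{S^2}$ and $-\Lambda_+$. The first two are local, and the last has the kernel $1/(2\pi|x-x'|^3)$.
\end{proof}

\section{Spectrum of the linearized NP operator}\label{sec3}

In this section we work on $\R^2$, with variable $\Gz$, and write $|D|=(-\Delta)^{1/2}$. Off the diagonal, the kernel of $|D|$ is $-1/(2\pi|\Gz-\Gz'|^3)$. If $\phi$ and $|D|\phi$ both vanish on an open set, then $\phi=0$, because the harmonic extension of $\phi$ to the half-space has zero Cauchy data there. We refer to this as \emph{antilocality}.

For real $b\in C_c^\infty(\R^2)$ define
$$
K_b\phi(\Gz)=\int\frac{b(\Gz)-b(\Gz')-\nabla b(\Gz')\cdot(\Gz-\Gz')}{4\pi|\Gz-\Gz'|^3}\phi(\Gz')\,d\Gz',\qquad L_b=4|D|K_b,\qquad M_b=I+L_b .
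$$
We will see that $M_b$ describes $L$ near a small bump of shape $b$ on the unit sphere. Since $2K_b\phi=|D|(b\phi)-b|D|\phi+|D|^{-1}\nabla\cdot(\phi\nabla b)$, we have
\begin{equation}\label{Lb}
L_b\phi=-2\nabla\cdot(b\nabla\phi)-2|D|(b|D|\phi),\qquad\la L_b\phi,\psi\ra=2\int b\,q(\phi,\psi),
\end{equation}
where $q(\phi,\psi)=\nabla\phi\cdot\nabla\psi-|D|\phi\,|D|\psi$. The operator $L_b$ is a compactly supported pseudodifferential operator of order $0$, plus an operator with a smooth decaying kernel which is compact between all Sobolev spaces. The principal symbol of $M_b$ is $\xi^\perp\cdot(I+\nabla^2b)\xi^\perp/|\xi|^2$. Let
$$
\mathcal C=\{b\in C_c^\infty(\R^2):\ I+\nabla^2b>0\}.
$$
For $b\in\mathcal C$ the operator $M_b$ is self-adjoint on $L^2$ with positive essential spectrum, it is Fredholm of index $0$ on every $H^s$, and its kernel lies in every $H^s$. We shall use the identity
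\begin{equation}\label{rescale}
M_{b/(1-\mu)}=(M_b-\mu)/(1-\mu),
\end{equation}
which moves an eigenvalue $\mu$ to $0$. For $p=(p',p_3)\in\R^2\times\R$ put
\begin{equation}\label{rhob}
\rho_b(p)=-2p'\cdot\nabla b+2p_3|D|b,\qquad\text{so that}\qquad\la\rho_b(p),\phi\ra=2\int b\,(p'\cdot\nabla\phi+p_3|D|\phi).
\end{equation}

\begin{lemma}\label{model}
There is $b_*\in\mathcal C$ such that $\ker M_{b_*}$ is spanned by one real function $\phi_*$, and the vector $p_*$ defined by $p_*\cdot p=\la\rho_{b_*}(p),\phi_*\ra$ has $p_*'\ne0$ and $p_{*3}\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a nontrivial kernel.} Let $h=\Theta(|\Gz|^2/2)$, where $\Theta$ is smooth, convex, nondecreasing, constant near $0$, and equal to the identity for large arguments. Then $b_0=h-|\Gz|^2/2$ is nonnegative and compactly supported. For real $\phi\in C_c^\infty$, Plancherel's theorem gives $\int q(\phi,\phi)=0$ and $\int|\Gz|^2q(\phi,\phi)=\|\phi\|^2_{L^2}$. The second identity follows from $\sum_j|\nabla(\xi_j\hat\phi)|^2=|\nabla(|\xi|\hat\phi)|^2+|\hat\phi|^2$. If $\phi\neq0$ is supported where $h$ is constant, we obtain
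$$
\la M_{b_0}\phi,\phi\ra=2\int(h-h(0))\,q(\phi,\phi)=-2\int(h-h(0))(|D|\phi)^2<0 .
$$
For $t<1$ close to $1$, we have $tb_0\in\mathcal C$, and $M_{tb_0}$ has a negative eigenvalue. By \eqref{rescale}, some nonnegative $b\in\mathcal C$ has $\ker M_b\ne\{0\}$. Among all such $b$, fix one for which the kernel has the least dimension.

\emph{Step 2: expansions at infinity.} By \eqref{Lb}, any solution of $M_b\phi=-\rho_b(p)$ has the form
\begin{equation}\label{struct}
\phi=a_1+|D|a_2,\qquad a_1=2\nabla\cdot\big(b(\nabla\phi+p')\big),\quad a_2=2b(|D|\phi-p_3),
\end{equation}
with $a_1,a_2\in C_c^\infty$. Near infinity, $\phi=|D|a_2$ and $|D|\phi=|D|a_1$. Regard $\Gz$ as a complex number and expand the kernel of $|D|$. Then $\phi$, $|D|\phi$ and their derivatives are convergent series of the form
\begin{equation}\label{series}
|\Gz|^{-3}\sum_{j,k\ge0}c_{jk}\,\Gz^{-j}\ol\Gz^{\,-k}
\end{equation}
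near infinity. The leading term of such a series is the first nonzero one when $(j,k)$ is ordered by $j+k$ and then by $j$. Leading terms multiply.

\emph{Step 3: the kernel is simple.} Suppose it contains real orthonormal functions $\phi_1,\phi_2$. Let $0\le\beta\in C_c^\infty$. The form $\la L_\beta\cdot,\cdot\ra$ must be a multiple of the inner product on the kernel. Otherwise the eigenvalue $0$ of $M_{b+t\beta}$ would split for small $t>0$, and \eqref{rescale} would give a smaller nontrivial kernel. As $\beta$ is arbitrary, $\Phi=\phi_1+i\phi_2$ satisfies $q(\Phi,\Phi)=0$ pointwise, that is,
$$
4\,\p_\Gz\Phi\,\p_{\ol\Gz}\Phi=(|D|\Phi)^2 .
$$
If $\Phi$ has the leading index $(j,k)$, then the leading term on the left is a nonzero multiple of $|\Gz|^{-6}\Gz^{-2j-1}\ol\Gz^{\,-2k-1}$. The leading term on the right is a multiple of $|\Gz|^{-6}\Gz^{-2j'}\ol\Gz^{\,-2k'}$. These cannot agree. Hence $\Phi$, and then $|D|\Phi$, vanish near infinity, which contradicts antilocality. So the kernel is spanned by one function $\phi$.

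\emph{Step 4: the dipole moment.} Let $\beta\in C_c^\infty$ satisfy $\int\beta\,q(\phi,\phi)=0$. Then $M_{b+t\beta}$ has a simple eigenvalue $\mu(t)=O(t^2)$. So $b_t=(b+t\beta)/(1-\mu(t))$ lies in $\mathcal C$, and $\ker M_{b_t}$ is spanned by a function $\phi_t$ depending smoothly on $t$. Put $m_p(t)=\la\rho_{b_t}(p),\phi_t\ra$. We claim that for each of $p=(1,0,0)$ and $p=(0,0,1)$, either $m_p(0)\ne0$, or the linear functional $\beta\mapsto m_p'(0)$ is not zero. A suitable $\beta$ and a small $t$ then make both numbers $m_p(t)$ nonzero, and $b_*=b_t$ proves the lemma.

Suppose the claim fails for $p$. Since $m_p(0)=0$, we can solve $M_b\vartheta=-\rho_b(p)$. Using $M_b\dot\phi=-L_\beta\phi$, we find
$$
m_p'(0)=\la\rho_\beta(p),\phi\ra+\la\vartheta,L_\beta\phi\ra=2\int\beta\,\big(p'\cdot\nabla\phi+p_3|D|\phi+q(\vartheta,\phi)\big).
$$
This vanishes for all admissible $\beta$, so $p'\cdot\nabla\phi+p_3|D|\phi=q(c\phi-\vartheta,\phi)$ for a constant $c$. Near infinity the left side has the form \eqref{series}, while the right side is a series in integer powers of $\Gz$ and $\ol\Gz$. In polar coordinates, the radial exponent and the angular frequency of a term have opposite parity on the left and equal parity on the right. Therefore both sides vanish near infinity. We now use \eqref{struct} for $\phi$, with $p=0$ there, and recall that $b\ge0$.

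If $\p_1\phi=0$ near infinity, then $\phi=0$ there, so $a_2=0$ by antilocality. Hence $\|\phi\|^2_{L^2}=\la a_1,\phi\ra=-2\int b|\nabla\phi|^2\le0$, which is absurd. If $|D|\phi=0$ near infinity, then $a_1=0$ by antilocality. Hence $\int b|\nabla\phi|^2=0$, and $\nabla\phi=0$ on the support of $b$. This gives $\la\phi,|D|\phi\ra=\int\nabla\phi\cdot\nabla a_2=0$, which is again absurd.
\end{proof}

\section{Dipole resonators on a spherical cap}\label{sec4}

Let $P$ be regular, and round at $y$ with radius $1$. Choose Cartesian coordinates $(\Gz,z)$ centered at $y$ in which $P$ lies below the graph $z=-\gamma(\Gz)$, where $\gamma=1-\sqrt{1-|\Gz|^2}$. Let $b_\ell\to b\in\mathcal C$ in $C_c^\infty$ as $\ell\to0$, and let $P_\ell$ be obtained by replacing this graph with
\begin{equation}\label{bump}
z=-\gamma(\Gz)-\ell^2b_\ell(\Gz/\ell).
\end{equation}
On the bump, the second fundamental form is $I+\nabla^2b+o(1)$. So the outer boundary of $P_\ell$ has positive Gauss curvature for small $\ell$. We identify $\GG_\ell=\p P_\ell$ with $\GG$ by vertical projection, and express all densities relative to the surface measure of $\GG$. The operators of $P_\ell$ carry the index $\ell$, and they satisfy \eqref{defL}.

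Put $J_\ell g(\Gz)=\ell^{-1}g(\Gz/\ell)$ and $\|\Gvf\|_\ell=\|\Gvf\|_{L^2(\GG)}+\ell\|\Gvf\|_{H^1(\GG)}$. Fix a cutoff $\chi$ equal to $1$ for $|\Gz|\le1$ and to $0$ for $|\Gz|\ge2$, and let $\chi_N=\chi(\cdot/N)$. For functions $\Gvf_\ell$ on $\GG$ and $g\in H^1(\R^2)$, we write $\Gvf_\ell\sim g$ if
$$
\lim_{N\to\infty}\limsup_{\ell\to0}\|\Gvf_\ell-J_\ell\chi_Ng\|_\ell=0 .
$$
For operators we write $T_\ell\sim T$ if $\chi_NT\chi_N\to T$ in the operator norm of $H^1(\R^2)$ and
$$
\lim_{N\to\infty}\limsup_{\ell\to0}\|T_\ell-J_\ell\chi_NT\chi_NJ_\ell^{-1}\|=0
$$
in the operator norm belonging to $\|\cdot\|_\ell$. These relations are preserved by sums, products and application of operators to functions, and pairings converge to the pairings of the limits. By Lemma \ref{cap}(i), they are also preserved when we multiply by $L$ or $L^{-1}$ on either side.

\begin{lemma}\label{twoscale}
{\rm(i)} $L_\ell-L\sim L_b$.

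{\rm(ii)} If $g_\ell\to g$ in $C_c^\infty$, then $\ell\Lambda_{\ell,+}J_\ell g_\ell\sim|D|g$.

{\rm(iii)} If $T_\ell\sim T$ and $I+T$ is invertible on $H^1(\R^2)$, then $L+T_\ell$ is invertible for small $\ell$, and $(L+T_\ell)^{-1}-L^{-1}\sim(I+T)^{-1}-I$.
\end{lemma}

\begin{proof}
Let $\|g\|'_\ell=\|g\|_{H^1(\GG)}+\ell\|g\|_{H^2(\GG)}$. The operators $S$ and $K$ are bounded from $\|\cdot\|_\ell$ to $\|\cdot\|_\ell'$, and $S^{-1}$ is bounded in the other direction, uniformly in $\ell$. We estimate $S_\ell-S$ and $K_\ell-K$ between these norms. Their kernels vanish unless one variable lies on the bump. Split each operator into its compression by $\chi_{N\ell}$ and a remainder.

In the remainder one variable is on the bump, and the other is at a distance $d\ge N\ell$ from $y$. The displacement of the surface has $j$-th derivatives $O(\ell^{2-j})$, and the normal changes by $O(\ell)$. Let $\kappa$ be either kernel, and let $\p^j$, $j\le2$, act on the output variable. For large $N$, the mean value theorem gives
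$$
|\p^j\kappa|\le C_P\ell^{2-j}d^{-3}\ \text{ (output on the bump)},\qquad|\p^j\kappa|\le C_P\ell\,d^{-2-j}\ \text{ (input on the bump)}.
$$
The bump has area $O(\ell^2)$, so in both cases the Hilbert-Schmidt norm of $\p^j\kappa$ is at most $C_P\ell^{1-j}/N$. Thus the remainders have norm $O(1/N)$, uniformly in $\ell$.

For the compression, fix $N$ and rescale. Let $h_\ell=\ell^{-2}\gamma(\ell\,\cdot)+b_\ell$, which converges to $|\Gz|^2/2+b$. On the disk $|\Gz|\le2N$, the kernel of $\ell^{-1}J_\ell^{-1}K_\ell J_\ell$ is
$$
\frac{h_\ell(\Gz)-h_\ell(\Gz')-\nabla h_\ell(\Gz')\cdot(\Gz-\Gz')}{4\pi\big(|\Gz-\Gz'|^2+\ell^2(h_\ell(\Gz)-h_\ell(\Gz'))^2\big)^{3/2}} .
$$
The kernel of $\ell^{-1}J_\ell^{-1}S_\ell J_\ell$ is $(4\pi)^{-1}(|\Gz-\Gz'|^2+\ell^2(h_\ell(\Gz)-h_\ell(\Gz'))^2)^{-1/2}$, times an area factor tending to $1$. Each kernel is $|\Gz-\Gz'|^{-1}$ times a smooth function of $\Gz$ and of the polar coordinates of $\Gz-\Gz'$, and this function converges with all derivatives as $\ell\to0$. So the compressed operators converge in norm from $H^1$ to $H^2$. Subtracting the case $b_\ell=0$, we obtain
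\begin{equation}\label{SK}
\|S_\ell-S\|\to0,\qquad\limsup_{\ell\to0}\|K_\ell-K-\ell J_\ell\chi_NK_b\chi_NJ_\ell^{-1}\|\le C_P/N .
\end{equation}
In particular, $\|S_\ell^{-1}-S^{-1}\|\to0$.

In the chart, $S^{-1}=2|D|+A_1\Gz_1+A_2\Gz_2+A_0$, where $A_1,A_2$ have order $1$ and $A_0$ has order $0$. Let $g$ range over a bounded set of $H^2$ functions with support in a fixed disk. Then $\|\ell J_\ell g\|_\ell$ and $\|\Gz_i\ell J_\ell g\|'_\ell$ are $O(\ell)$, and $|D|g$ and its gradient are $O(|\Gz|^{-3})$. Consequently
\begin{equation}\label{Sinv}
\ell S^{-1}J_\ell g\sim2|D|g,\quad\text{uniformly in }g .
\end{equation}
The remainder estimate above, applied in the plane, shows that $4|D|\chi_NK_b\chi_N\to L_b$ in norm on $H^1$. Now (i) follows from \eqref{SK}, \eqref{Sinv} and $L_\ell=2S_\ell^{-1}K_\ell$. Part (ii) follows from $2\Lambda_{\ell,+}=S_\ell^{-1}+L_\ell$.

For (iii), let $T'=(I+T)^{-1}-I=-T+T(I+T)^{-1}T$. Then $\chi_NT'\chi_N\to T'$, so we can choose $T'_\ell\sim T'$ by letting $N$ grow slowly as $\ell\to0$. We have $(L+T_\ell)(L^{-1}+T_\ell')-I\sim T+T'+TT'=0$. So this operator tends to $0$ in norm, and the same holds with the factors reversed.
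\end{proof}

We next say what it means to build a point scatterer. A \emph{probe} at $y$ is a real functional $e(u)$ which is a finite linear combination of tangential derivatives at $y$ of the Cauchy data $u_+$ and $\p_\nu u_+$, and which annihilates constants. We write $G_0(\cdot,e)$ for the result of applying $e$ to the second variable of $G_0$.

Let $P$ be round at $y$ with radius $R$. A \emph{sequence of modifications} of $P$ at $y$ is a sequence of regular shells $P_n$ which coincide with $P$ outside balls $\B_{r_n}(y)$, $r_n\to0$, and whose principal curvatures in these balls are at most $C_1/R$. Here $C_1$ and the constant $C_2$ below are absolute constants, fixed by the next proof.

\begin{definition}\label{real}
A probe $e$ at a point $y$ of a sphere is \emph{realizable} if the following holds. For every regular shell $P$ whose outer boundary coincides with this sphere near $y$, every $\alpha\in\R$ and every $O$, there is a sequence of modifications $P_n$ at $y$ such that, with $v=G^P_0(\cdot,e)$,
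\begin{itemize}
\item[(R1)] $G^{P_n}_0-G^P_0\to\alpha\,v\otimes v$ in $C^\infty$ on compact subsets of $\big(\R^3\setminus(P\cup\{y\})\big)^2$;
\item[(R2)] $\displaystyle\limsup_{n\to\infty}\sup_{0\le\Gd\le1}\|G^{P_n}_\Gd-G^P_\Gd\|_O\le C_2|\alpha|\,\|v\|^2_{L^2(O)}$.
\end{itemize}
\end{definition}

The convergence in (R1) is required up to $\GG$. Scalar multiples of realizable probes are realizable.

\begin{proposition}\label{dipole}
{\rm(i)} In any orthonormal frame whose third vector is $\nu(y)$, the probe $e(u)=p_*\cdot\nabla u_+(y)$ is realizable.

{\rm(ii)} There is $\theta\in(0,1)$ with the following property. If $P$ is regular, and round at $y$ with radius $R$, then there is a sequence of modifications $P_n\subset P$ at $y$ which satisfies {\rm(R1)} and {\rm(R2)} with $\alpha=0$, and each $P_n$ is round with radius $R/(1-\theta)$ at some point of the open set $P$.
\end{proposition}

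\begin{proof}
Both assertions are invariant under dilations, so let $R=1$. In (i) we may assume $\alpha\ne0$.

\emph{Step 1: tuning.} Fix a real $\phi_0\in C_c^\infty$ with $\la\phi_0,\phi_*\ra=1$. The operator $M_{b_*}+\phi_0\otimes\phi_0$ is injective, hence invertible, and it maps $\phi_*$ to $\phi_0$. Take $b_\ell=(1+t)b_*$ in \eqref{bump}, with $|t|$ small, and put
$$
g_\ell=J_\ell\phi_0,\qquad\mathcal R_\ell=(L_\ell+g_\ell\otimes g_\ell)^{-1},\qquad\eta_\ell=\mathcal R_\ell g_\ell,\qquad\mu_\ell(t)=1-\la g_\ell,\eta_\ell\ra .
$$
Lemma \ref{twoscale} holds for every convergent sequence of bumps. So these objects exist for small $\ell$, and the continuous functions $\mu_\ell(t)$ converge uniformly to
$$
\mu(t)=1-\la\phi_0,(M_{(1+t)b_*}+\phi_0\otimes\phi_0)^{-1}\phi_0\ra .
$$
We have $\mu(0)=0$ and $\mu'(0)=\la L_{b_*}\phi_*,\phi_*\ra=-\|\phi_*\|^2_{L^2}\ne0$. By the intermediate value theorem there are $t_\ell\to0$ with $\mu_\ell(t_\ell)=\ell^4/\alpha$. With this choice $\eta_\ell\sim\phi_*$, the shell $P_\ell$ is regular, and
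\begin{equation}\label{inv}
L_\ell^{-1}=\mathcal R_\ell+\alpha\ell^{-4}\,\eta_\ell\otimes\eta_\ell ,
\end{equation}
where $\mathcal R_\ell$ is uniformly bounded for $\|\cdot\|_\ell$.

\emph{Step 2: proof of {\rm(R1)}.} Let $u$ be a local solution for $P$ in a fixed ball around $y$. By Lemma \ref{cap}(ii), both $u_+$ and $u_-$ are defined on the bump. On $\GG_\ell$ put
$$
j_0=u_+-u_-,\qquad j_1=\p_\nu(u_++u_-),\qquad\rho=-j_1-\Lambda_{\ell,+}j_0 .
$$
The functions $j_0$ and $j_1$ are supported on the bump. Taylor's formula and the transmission conditions on $\GG$ give
$$
j_0=-2\ell^3J_\ell\big(b_*\,\p_zu_+(y)+o(1)\big),\qquad j_1=2\ell^2J_\ell\big(\nabla b_*\cdot\nabla_\Gz u_+(y)+o(1)\big),
$$
with errors small in $C_c^\infty$. By Lemma \ref{twoscale}(ii) and \eqref{rhob}, we have $\ell^{-2}\rho\sim\rho_{b_*}(\nabla u_+(y))$. Hence
\begin{equation}\label{tau}
\|\rho\|_\ell=O(\ell^2),\qquad\tau:=\ell^{-2}\la\eta_\ell,\rho\ra=e(u)+o(1),
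\end{equation}
uniformly for bounded $u$.

Now let $u=G^P_0f$, with $f$ supported away from $y$. Let $\tilde u=u_-$ in $P_\ell$ and $\tilde u=u_+-\Pi_\ell j_0$ outside. Then $\tilde u\in\dot H^1$, and the form of $P_\ell$ satisfies $a_0(\tilde u,\cdot)-f=\rho$. So $u^\ell=G_0^{P_\ell}f$ is given by
\begin{equation}\label{uell}
u^\ell=\tilde u-\Pi_\ell L_\ell^{-1}\rho .
\end{equation}
Let $f^\circ$ be a second source, with corresponding $u^\circ,j_0^\circ,j_1^\circ,\rho^\circ$. Apply Green's formula to $u^\ell$ and $u^\circ_\pm$ on the two sides of $\GG_\ell$, add the results, and insert \eqref{uell}:
\begin{align*}
\la f^\circ,u^\ell-u\ra&=\la u^\ell,j_1^\circ\ra-\la\p_\nu u^\ell_+,j_0^\circ\ra\\
&=\la u_+,j_1^\circ\ra-\la\p_\nu u_+,j_0^\circ\ra+\la j_0,\rho^\circ\ra+\la L_\ell^{-1}\rho,\rho^\circ\ra .
\end{align*}
The last line is a bilinear form $\mathfrak b_\ell(u,u^\circ)$ in the restrictions of $u$ and $u^\circ$ to the ball around $y$. Its first three terms are $O(\ell^3)$. By \eqref{inv} and \eqref{tau}, $\mathfrak b_\ell\to\alpha\,e\otimes e$ in norm on bounded local solutions. We have thus shown that
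$$
G_0^{P_\ell}(x,x')-G^P_0(x,x')=\mathfrak b_\ell\big(G^P_0(\cdot,x),G^P_0(\cdot,x')\big).
$$
The ball is arbitrarily small, and away from it the local solution $G^P_0(\cdot,x)$ depends smoothly on $x$, up to $\GG$. This proves (R1).

\emph{Step 3: proof of {\rm(R2)}.} Let $f$ be real with $\|f\|_{L^2(O)}\le1$. All estimates below are uniform in $f$, and $|e(u)|=|\la f,v\ra|\le\|v\|_{L^2(O)}$. Put $w=\tilde u-\Pi_\ell\mathcal R_\ell\rho$. Then
\begin{equation}\label{trial}
a_0(w,\cdot)-f=\ell^2\tau g_\ell,\qquad u^\ell=w-\alpha\ell^{-2}\tau\,\Pi_\ell\eta_\ell .
\end{equation}
The trace theorem and interpolation give
\begin{equation}\label{ext}
\|\nabla\Pi_\ell\Gvf\|_{L^2}^2\le C_P\ell^{-1}\|\Gvf\|_\ell^2 .
\end{equation}
It follows that $\la f,w\ra=\la f,u\ra+o(1)$, $\|\nabla w\|_{L^2(P_\ell)}\le C_P$ and $\la\ell^2\tau g_\ell,w\ra=o(1)$. We also have, for small $\ell$,
\begin{equation}\label{absolute}
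\|\nabla\Pi_\ell\eta_\ell\|_{L^2}^2\le C\ell^{-1},\qquad\|g_\ell\|^2_{\dot H^{-1}}=\la S_\ell g_\ell,g_\ell\ra\le C\ell ,
\end{equation}
where $C$ \emph{does not depend on $P$}. The second bound follows by estimating the kernel of $S_\ell$ by $1/(4\pi|\Gz-\Gz'|)$. For the first, take $N$ so large that \eqref{ext} bounds the energy of $\eta_\ell-J_\ell\chi_N\phi_*$ by $\ell^{-1}$. Extend $J_\ell\chi_N\phi_*$ vertically, with a cutoff at distance $\ell$ from the surface. This extension has energy at most $C\ell^{-1}\|\phi_*\|^2_{H^1}$, and the Dirichlet principle applies.

Let $V^\ell_\Gd$ solve \eqref{pde} for $P_\ell$. If $\Gd\le\ell^5/|\alpha|$, apply Lemma \ref{loss}(i) to the exact solution $u^\ell$. By \eqref{trial} and \eqref{absolute},
$$
|\la f,V^\ell_\Gd-u^\ell\ra|\le14\Gd\big(C_P^2+C\alpha^2\tau^2\ell^{-5}\big)\le14C|\alpha|\tau^2+o(1).
$$
By Step 2, $|\la f,u^\ell-u\ra|\le|\alpha|\tau^2+o(1)$. If $\Gd\ge\ell^5/|\alpha|$, apply Lemma \ref{loss}(i) to $w$ instead:
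$$
|\la f,V^\ell_\Gd-u\ra|\le7C_P^2\Gd+6C\tau^2\ell^5/\Gd+o(1)\le7C_P^2\Gd+6C|\alpha|\tau^2+o(1).
$$
Put $C_2=14C+1$ and use \eqref{lap}. After enlarging $C_P$, we get for all $\Gd\in[0,1]$
$$
\|G_\Gd^{P_\ell}-G_\Gd^P\|_O\le C_2|\alpha|\|v\|^2_{L^2(O)}+C_P\Gd+o(1).
$$
Use this for $\Gd\le\Gd_0$ and Lemma \ref{loss}(ii) for $\Gd\ge\Gd_0$, and then let $\Gd_0\to0$. This proves (R2).

\emph{Step 4: proof of {\rm(ii)}.} Let $0\le\tilde\chi\le1$ be a cutoff supported in the unit disk and equal to $1$ near $0$. Let $z=-\gamma_\theta(\Gz)$ be the sphere of radius $1/(1-\theta)$ which is tangent to $\GG$ at $y$, and define
$$
\ell^2b_\ell(\Gz/\ell)=\tilde\chi(\Gz/\ell)\big(\theta\ell^2+\gamma_\theta(\Gz)-\gamma(\Gz)\big).
$$
Then $b_\ell\ge0$ for small $\ell$, and $b_\ell\to b=\theta\tilde\chi\,(1-|\Gz|^2/2)$. Fix $\theta$ so small that $b\in\mathcal C$ and $M_b$ is invertible. By Lemma \ref{twoscale}, $L_\ell^{-1}$ is uniformly bounded. Steps 2 and 3 now apply with $\mathcal R_\ell=L_\ell^{-1}$, $w=u^\ell$ and no resonant term. The shell $P_\ell$ lies in $P$, and it is round with radius $1/(1-\theta)$ at $(0,-\theta\ell^2)$.

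Finally, choose $C_1$ larger than $1$ and than the eigenvalues of $I+\nabla^2b$ for the two bumps $b$ used above.
\end{proof}

\section{Multipole resonators}\label{sec5}

Two dipoles which are close together interact strongly. So a very weak scatterer, whose own effect is negligible, can change the field seen by its neighbor. The next lemma makes this precise.

\begin{lemma}\label{pair}
Let $e_s$ and $e_s'$, $s\to0$, be realizable probes of bounded order and with bounded coefficients, at distinct points which tend to $y$. Suppose that $|G_0^P(e_s,e_s')|\to\infty$ for every regular $P$ whose outer boundary coincides with the sphere near $y$. Suppose also that $c_s(e_s+e_s')\to e$ on smooth Cauchy data, for some real numbers $c_s$ and a probe $e$ at $y$. Then $e$ is realizable.
\end{lemma}

\begin{proof}
Fix $P$, $\alpha$, $O$ and a small $s$. First realize $e_s$ with the coefficient $\alpha_s=1/G^P_0(e_s,e_s')$, by modifications $P_n$. For large $n$ the shell $P_n$ is unchanged near the point of $e_s'$. By (R1),
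$$
G_0^{P_n}(\cdot,e_s')\to G_0^P(\cdot,e_s')+\alpha_sG_0^P(\cdot,e_s)\,G_0^P(e_s,e_s')=G_0^P(\cdot,e_s+e_s').
$$
Next realize $e_s'$ on $P_n$ with the coefficient $\alpha c_s^2$, by modifications $P_{n,k}$. Put $v_s=G^P_0(\cdot,e_s)$ and $w_s=c_sG_0^P(\cdot,e_s+e_s')$, and let $k\to\infty$ and then $n\to\infty$. The total change of the lossless Green function converges to $\alpha_sv_s\otimes v_s+\alpha\,w_s\otimes w_s$. In the limit, the total change in (R2) is at most
$$
C_2\big(|\alpha_s|\|v_s\|^2_{L^2(O)}+|\alpha|\|w_s\|^2_{L^2(O)}\big).
$$
As $s\to0$, we have $\alpha_s\to0$, $v_s$ stays bounded, and $w_s\to G^P_0(\cdot,e)$, smoothly away from $y$. A diagonal sequence satisfies (R1) and (R2). The two modifications occupy disjoint parts of the same sphere, so the curvature bound is kept.
\end{proof}

\begin{proposition}\label{multi}
Every probe is realizable.
\end{proposition}

\begin{proof}
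Fix a chart $\Gz$ on the unit sphere. For real polynomials $A,B$ in $\xi\in\R^2$ with $A(0)=0$, let $(A,B)_y$ be the probe $u\mapsto A(\p_\Gz)u_+(y)+B(\p_\Gz)\p_\nu u_+(y)$. Write $k(\Gz,\Gz')$ for $1/(2\pi|x-x'|^3)$ in this chart. By Lemma \ref{cap}(iii), for nearby points and bounded coefficients,
\begin{equation}\label{inter}
G_0\big((A,B)_\Gz,(A',B')_{\Gz'}\big)=\big[A(\p_\Gz)B'(\p_{\Gz'})+B(\p_\Gz)A'(\p_{\Gz'})\big]k(\Gz,\Gz')+O(1).
\end{equation}
The leading part $k_0(\Gz-\Gz')$ of $k$ near $(y,y)$ is, off the origin, a multiple of the inverse Fourier transform of a Euclidean norm $|\xi|_y$. A nonzero polynomial times $|\xi|_y$ is never a polynomial. So no nonzero homogeneous differential operator with constant coefficients annihilates $k_0$ off the origin. Hence, for nonzero polynomials $A$ and $B$,
\begin{equation}\label{blow}
A(\p_\Gz)B(\p_{\Gz'})k(y,y+s\omega)=s^{-3-\deg A-\deg B}\big(c(\omega)+O(s)\big),
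\end{equation}
where $c$ is real analytic on the unit circle and not identically zero. In each application of Lemma \ref{pair} below, $e_s$ is at $y$, $e_s'$ is at $y+s\omega$, and $\omega$ is chosen with $c(\omega)\ne0$. Let $\mathcal A$ be the set of $A$ such that $(A,0)_y$ is realizable at all points of the chart, and define $\mathcal B$ in the same way for $(0,B)_y$.

\emph{Step 1.} By Proposition \ref{dipole}(i) and Lemma \ref{model}, the probe $(a\cdot\xi,p_{*3})_y$ is realizable for every tangent vector $a$ of length $|p_*'|$. Take $e_s=(a\cdot\xi,p_{*3})$ and $e_s'=\pm(-a_s\cdot\xi,p_{*3})$, where $a_s\to a$ has the right length at $y+s\omega$. By \eqref{inter}, their interaction has the leading term $\pm2p_{*3}\,a\cdot\nabla k_0(-s\omega)$, which is of size $s^{-4}$. The sums converge to $(0,2p_{*3})$ and $(2a\cdot\xi,0)$. Thus $\mathcal A$ contains all linear forms, and $\mathcal B$ contains the constants.

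\emph{Step 2.} If $A\in\mathcal A$ and $B\in\mathcal B$, then $(A,B)_y$ is realizable. When both are nonzero, take $e_s=(A,0)$ and $e_s'=(0,B)$, and use \eqref{blow}.

\emph{Step 3.} Let $A,A'\in\mathcal A$ with $A'\ne0$. Take $e_s=(A,s^2)$, which is realizable by Step 2, and $e_s'=(A',0)$. By \eqref{inter} and \eqref{blow}, their interaction is of size $s^{-1-\deg A'}$. Since $e_s+e_s'\to(A+A',0)$, the set $\mathcal A$ is a linear space. If $A=-A'$, then $s^{-1}(e_s+e_s')\to((\omega\cdot\xi)A',0)$. At each point this holds for two independent directions $\omega$. The argument for sums applies at a fixed point $y$ as soon as the two summands are realizable near $y$, and $c(\omega)\neq0$ persists near $y$. Hence $\xi_1A',\xi_2A'\in\mathcal A$, and $\mathcal A$ contains every polynomial vanishing at $0$.

The same argument with $e_s=(s^2\xi_1,B)$ and $e_s'=(0,B')$ shows that $\mathcal B$ contains every polynomial. Step 2 completes the proof.
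\end{proof}

Let $U\subset\R^3$ be an open set whose complement is compact and connected. Denote by $\mathcal H(U)$ the space of real harmonic functions on $U$ which are $O(|x|^{-2})$ at infinity.

\begin{proposition}\label{rankone}
Let $P$ be regular and round at $y$, with $\ol P\cap U=\emptyset$. Let $v\in\mathcal H(U)$, $t\in\R$ and $O\Subset U$. There is a sequence of modifications $P_n$ at $y$ such that $G_0^{P_n}-G_0^P\to t\,v\otimes v$ locally uniformly on $U\times U$, and
$$
\limsup_{n\to\infty}\sup_{0\le\Gd\le1}\|G^{P_n}_\Gd-G^P_\Gd\|_O\le C_2|t|\,\|v\|^2_{L^2(O)} .
$$
\end{proposition}

\begin{proof}
By Proposition \ref{multi} and a diagonal argument, it suffices to approximate $v$ locally uniformly on $U$ by functions $G^P_0(\cdot,e)$, where $e$ is a probe at $y$. These functions form a linear space. By the Hahn-Banach theorem, we must show that a measure $f$ with compact support in $U$ which annihilates them also annihilates $v$.

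Let $u=G_0^Pf$. All probes at $y$ vanish on $u$, and its Cauchy data are real analytic near $y$ by Lemma \ref{cap}(ii). So these data equal $(c,0)$ near $y$, for a constant $c$. By unique continuation $u=c$ in $P$, and then $u=c$ in a neighborhood of $\ol P$. Thus $-\Delta u=f$ in $\R^3$. Since $\R^3\setminus U$ is connected and misses the support of $f$, we have $u=c$ in a neighborhood of this set. Green's formula for $u-c$ and $v$ on $U\cap\B_R(0)$ now expresses $\la f,v\ra$ as an integral over $|x|=R$. This integral is $O(1/R)$, because $v=O(|x|^{-2})$. Hence $\la f,v\ra=0$.
\end{proof}

\section{Invisibility, cloaking and superlensing}\label{sec6}

Let $0\le r_i<r_e$, let $D=\B_{r_i}(0)$, and let $P_0=\B_{r_e}(0)\setminus\ol D$. If $r_i=0$, then $P_0$ is a ball. Our main result is the following.

\begin{theorem}\label{main}
Let $U\subset\R^3$ be an open set with finitely many components, whose complement is compact, connected and contains $\ol{P_0}$. Let $H$ be a smooth real function on $U\times U$ such that
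\begin{equation}\label{adm}
H(x,x')=H(x',x)\quad\text{and}\quad H(\cdot,x')\in\mathcal H(U)\qquad\text{for all }x,x'\in U .
\end{equation}
Then there is a convex domain $\GO\subset\B_{r_e}(0)$, containing $\ol D$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\GO$ coincides with $\B_{r_e}(0)$ outside an arbitrarily small neighborhood of a prescribed point of the sphere $|x|=r_e$.
\item[\rm(ii)] $\p\GO$ is of class $C^2$. Except at one point, it is $C^\infty$ with positive Gauss curvature.
\item[\rm(iii)] The Green function of the shell $P=\GO\setminus\ol D$ satisfies
$$
\lim_{\Gd\to0}\,(G_\Gd-F)=H\qquad\text{locally uniformly on }U\times U .
$$
\end{itemize}
Conversely, every real locally uniform limit of $G_\Gd-F$ on $U\times U$, for any shell contained in $P_0$, satisfies \eqref{adm}.
\end{theorem}

Before the proof we draw the consequences and show that the exceptional point is needed. An \emph{object} in an open set $U_0\subset U$ is a bounded, measurable, real symmetric and uniformly positive matrix field $\sigma$ which equals $I$ outside a compact set $Z\subset U_0$. In its presence, $\Ge_\Gd$ is replaced by $\Ge_\Gd\sigma$ in \eqref{pde}. Sources are compactly supported $L^2$ functions.

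\begin{corollary}\label{cor}
For each of the following tasks there is a shell satisfying {\rm(i)} and {\rm(ii)} of Theorem \ref{main}. The shell is independent of the sources and objects, and the convergence is locally uniform.
\begin{itemize}
\item[\rm(a)] \emph{Invisibility.} For every source $f$ outside $\ol{P_0}$, we have $V_\Gd-Ff\to0$ outside $\ol{P_0}$, and $E_\Gd\to0$.
\item[\rm(b)] \emph{Cloaking.} Let $U_0$ be the core $D$, or any ball whose closure misses $\ol{P_0}$. Let $U_\infty=\{|x|>R\}$, where $R\ge r_e$ and $\ol{U_0}\subset\B_R(0)$. For every object in $U_0$, every source $f_0$ in $U_0$ with $\int f_0=0$, and every source $f$ in $U_\infty$, the potential generated by $f+f_0$ satisfies $V_\Gd-Ff\to0$ in $U_\infty$.
\item[\rm(c)] \emph{Superlensing.} Let $r_i>0$, $m\ge r_e/r_i$, $U_0=D$ and $U_\infty=\{|x|>mr_i\}$. For every object $\sigma$ in $U_0$ and every source $f$ in $U_\infty$, we have $V_\Gd-W\to0$ in $U_\infty$, where $W$ is the decaying solution of $-\nabla\cdot\sigma(x/m)\nabla W=f$ in $\R^3$.
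\end{itemize}
\end{corollary}

\begin{proof}
For (a), take $U=\R^3\setminus\ol{P_0}$ and $H=0$, and note that $E_\Gd=\operatorname{Im}\la f,\ol{V_\Gd}\ra$ for real $f$.

For (b) and (c), take $U=U_0\cup U_\infty$, and let $H=0$ on $U_0\times U_0$ and on $U_\infty\times U_\infty$. For $x\in U_\infty$ and $x'\in U_0$, define $H$ by
\begin{equation}\label{cross}
(F+H)(x,x')=\begin{cases}F(x)&\text{in case (b)},\\ \sqrt m\,F(x-mx')+(1-\sqrt m)F(x)&\text{in case (c)},\end{cases}
\end{equation}
and extend it by symmetry. Then \eqref{adm} holds. If $\tilde f$ is the total source, the potential satisfies
$$
V_\Gd=G_\Gd\big[\tilde f+\nabla\cdot(\sigma-I)\nabla V_\Gd\big].
$$
Its gradient on $Z$ therefore solves an equation in $L^2(Z)$. Since $H=0$ on $U_0\times U_0$, the operator in this equation converges in norm to the corresponding operator for the object in free space, which is invertible. So $V_\Gd$ converges to the unique solution of the same equation with $G_\Gd$ replaced by $F+H$.

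In case (b), the charge $f_0+\nabla\cdot(\sigma-I)\nabla V$ in $U_0$ has mean zero, and by \eqref{cross} it produces no field in $U_\infty$. In case (c), a change of variables shows that the limiting equation is solved by $W$ in $U_\infty$ together with $\sqrt m\,W(mx')+\text{const}$ in $U_0$.
\end{proof}

\begin{proposition}\label{nogo}
If $\p\GO$ is $C^\infty$ and has positive Gauss curvature everywhere, then there is no nonempty open set $O\subset\R^3\setminus\ol\GO$ with $\|G_\Gd-F\|_O\to0$.
\end{proposition}

\begin{proof}
Suppose there is one. If $P$ is regular, then $G_0=F$ on $O\times O$, and by analyticity on the whole exterior. There $F-G^{\rm Dir}=\Pi S\Pi^*$. So by \eqref{G0} the compressions of $L^{-1}$ and $S$ to $\p\GO$ coincide. But the first is elliptic of order $0$ and the second is compact.

If $P$ is not regular, take a real $\Gvf\ne0$ in $\ker L$ and put $w=\Pi\Gvf$. By unique continuation $w$ does not vanish identically on $O$, so $\la f,w\ra\ne0$ for some real $f\in L^2(O)$. Since $\la f,w\ra=i\Gd\int_P\nabla V_\Gd\cdot\nabla w$, we get $|\operatorname{Im}\la f,V_\Gd\ra|=E_\Gd\ge c/\Gd$. This is again a contradiction.
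\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $G_\Gd-F$ is symmetric, and harmonic in each variable on $U$. It is $O(|x|^{-2})$, because the total flux of $G_\Gd(\cdot,x')$ at infinity is that of a unit charge. These properties pass to locally uniform limits, which proves the converse. They also hold for $G_0-F$ when the shell is regular.

Exhaust $U$ by bounded open sets $U_1\Subset U_2\Subset\cdots$, each meeting every component of $U$. Let $\|\cdot\|_{\tr,j}$ be the trace norm on $L^2(U_j)$. For kernels which are harmonic in each variable, interior estimates give
\begin{equation}\label{nuclear}
\|T\|_{U_j}\le\|T\|_{\tr,j}\le C_j\|T\|_{L^2(U_{j+1}\times U_{j+1})} .
\end{equation}

\emph{Step 1: the construction.} We construct regular shells $P_j\subset P_0$ and balls $W_j$, with $\ol{W_{j+1}}\subset W_j\subset P_0$ and radii tending to $0$. They will have these properties, where $R_j=r_e(1-\theta)^{-j}$ and $H_j=G_0^{P_j}-F$:
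\begin{itemize}
\item[(a)] $W_j\cap\p P_j$ is a nonempty piece of a sphere of radius $R_j$, on the outer boundary;
\item[(b)] $P_{j+1}$ coincides with $P_j$ outside $W_j$, and its principal curvatures in $W_j$ are at most $C_1/R_j$;
\item[(c)] $\|H-H_j\|_{\tr,j}\le2^{-j}$ for $j\ge2$;
\item[(d)] $\sup_{0\le\Gd\le1}\|G_\Gd^{P_{j+1}}-G_\Gd^{P_j}\|_{U_j}\le(2C_2+1)2^{-j}$ for $j\ge2$.
\end{itemize}
Obtain $P_1$ from $P_0$ by Proposition \ref{dipole}(ii) at the prescribed point, and let $W_1$ be a small ball centered on the new cap.

Suppose $P_j$ and $W_j$ are given. The kernel $H-H_j$ satisfies \eqref{adm}. So it lies in the Hilbert tensor square of the closure of $\mathcal H(U)$ in $L^2(U_{j+2})$. By \eqref{nuclear}, there is a symmetric kernel $T$ of finite rank, with range in $\mathcal H(U)$, such that
$$
\|H-H_j-T\|_{\tr,j+1}\le2^{-j-2}.
$$
Diagonalize it as $T=\sum_it_i\,v_i\otimes v_i$, with $v_i\in\mathcal H(U)$ orthonormal in $L^2(U_j)$. If $j\ge2$, then (c) gives $\sum_i|t_i|=\|T\|_{\tr,j}\le2^{-j+1}$.

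Add the terms $t_iv_i\otimes v_i$ one after another by Proposition \ref{rankone}, with $O=U_j$, on disjoint small parts of the cap in $W_j$. Then apply Proposition \ref{dipole}(ii) at a part of this cap which is still untouched. Call the result $P_{j+1}$, and let $W_{j+1}$ be a small ball centered on the new cap. There are finitely many modifications, and each can be taken as far along its sequence as we wish. By \eqref{nuclear} we can therefore arrange that
$$
\|H_{j+1}-H_j-T\|_{\tr,j+1}\le2^{-j-2},\qquad\sup_{0\le\Gd\le1}\|G_\Gd^{P_{j+1}}-G_\Gd^{P_j}\|_{U_j}\le C_2\sum_i|t_i|+2^{-j}.
$$
This continues the induction.

\emph{Step 2: the limiting shape.} The outer boundaries are closed surfaces of positive curvature, hence convex. They coincide with the original sphere outside a small neighborhood of the prescribed point. Near this point they are therefore graphs of functions $h_j$ over a fixed disk, with uniformly bounded gradients. By (a) and (b), the difference $h_{j+1}-h_j$ has compact support and its Hessian is $O(1/R_j)$. Since $\sum1/R_j<\infty$, the functions $h_j$ converge in $C^2$. The limit bounds a convex domain $\GO$, whose boundary coincides with that of $P_j$ outside $W_j$. The balls $W_j$ shrink to a point, so (i) and (ii) hold.

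\emph{Step 3: the limit $\Gd\to0$.} Let $P=\GO\setminus\ol D$. For each fixed $\Gd>0$ and $j$, Lemma \ref{loss}(ii) gives $\|G_\Gd^{P_k}-G_\Gd^P\|_{U_j}\to0$ as $k\to\infty$. Since $\|\cdot\|_{U_j}\le\|\cdot\|_{U_k}$ for $k\ge j$, summing (d) yields
$$
\sup_{0<\Gd\le1}\|G_\Gd^P-G_\Gd^{P_j}\|_{U_j}\le(4C_2+2)2^{-j}\qquad(j\ge2).
$$
Combining this with \eqref{lap} for $P_j$ and with (c), we obtain, whenever $j\ge\max(n,2)$,
$$
\limsup_{\Gd\to0}\|G^P_\Gd-F-H\|_{U_n}\le(4C_2+3)2^{-j}.
$$
Letting $j\to\infty$ shows that $\|G_\Gd^P-F-H\|_{U_n}\to0$ for every $n$. The kernel is harmonic in each variable, so (iii) follows.
\end{proof}

\end{document}
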